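\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\title{Diameter and angle bounds for spherical monotiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ruziewicz asked in the Scottish Book whether the sphere can be tiled by
congruent polygons of arbitrarily small diameter. We prove that it cannot
if the number of neighbours of each tile stays bounded. The tile may be
any disc with piecewise $C^1$ boundary, with arbitrarily many sides and
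reflex angles, and the tiling need not be edge-to-edge. The corresponding
statement in the hyperbolic plane is false. With no hypothesis on
neighbours, we prove that the prototile of a monohedral tiling of the
sphere by $f$ tiles has an angle $O(1/f)$. The proofs combine corner
counts with a finiteness theorem for the ways in which a boundary word
can be matched to copies of itself. The diameter question remains open
when the number of neighbours is unbounded.
\end{abstract}

\section{Introduction}

Can the sphere be cut into congruent polygons of arbitrarily small
diameter? This is the polygonal case of Ruziewicz's Problem~60 in the
Scottish Book~\cite{scottish}. Small area is easy to achieve with thin
lunes, so the question concerns shape.

Tao~\cite{tao} approached it through integer relations between the angles
of the tile. Liao and Wang~\cite{liaowang} took this approach to negative
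curvature. They proved a diameter gap for geodesic monotiles of the
hyperbolic plane, assuming either a fixed number of sides or that every
corner lies in at least three tiles. Some such assumption is necessary.
Their version of a construction of Zare~\cite[Section~7]{liaowang} gives
hyperbolic monotiles of arbitrarily small diameter, in which many small
bumps of one tile fit into the dents of the next. In these tilings each
tile has at most seven neighbours.

We show that the sphere has no examples of this kind. A bound on the
number of neighbours forces a diameter gap, however complicated the
boundary of the tile may be. Euler's formula always makes the
\emph{average} number of neighbours less than six; our hypothesis is a
bound on the maximum.

\subsection{The two main results}

We work on the unit sphere $S^2$. A \emph{tile} is a closed topological
disc whose boundary is a finite union of regular $C^1$ arcs. Its
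\emph{corners} are the boundary points with interior angle different from
$\pi$, and its \emph{sides} are the arcs between consecutive corners.
Cusps are allowed. A \emph{monohedral tiling} is a cover of $S^2$ by
$f\ge3$ tiles with disjoint interiors, all congruent to a prototile $P$.
Reflections are allowed. Two tiles are \emph{neighbours} if they share an
arc; contacts at isolated points are not counted. Put $D=\diam P$ and
$a=\Area P=4\pi/f$.

\begin{theorem}[Diameter bounds on the sphere]\label{thm:diameter}
For each positive integer $k$ there is $\varepsilon_k>0$ such that
$D\ge\varepsilon_k$ in every monohedral tiling of $S^2$ that satisfies
one of the following conditions.
\begin{enumerate}
\item Every tile has at most $k$ neighbours.
\item The corner angles of $P$ take at most $k$ values, and at most $k$
corners have angle less than $1/k$.
\end{enumerate}
\end{theorem}

Neither condition bounds the number of sides or the number of tiles. The
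second theorem applies to all monohedral tilings.

\begin{theorem}[Angle bound on the sphere]\label{thm:angle}
There is an absolute constant $C$ such that the prototile of every
monohedral tiling of $S^2$ by $f$ tiles has a corner of angle at most
$C/f$.
\end{theorem}

Thus a spherical monotile whose angles are all at least $\alpha>0$ has
area at least $4\pi\alpha/C$, whatever its number of sides. The proof of
Theorem~\ref{thm:diameter} also bounds the number of tiles in two
situations.

\begin{corollary}\label{cor:count}
If every tile meets at most $k$ other tiles, then $f$ is bounded in terms
of $k$. If $D^2\le\Lambda a$, then $f$ is bounded in terms of $\Lambda$.
\end{corollary}

These results do not settle Ruziewicz's problem completely.
Section~\ref{sec:remaining} describes what is left. The constant in
Theorem~\ref{thm:angle} is effective, whereas $\varepsilon_k$ is obtained
by passing to subsequences.

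\subsection{Notation and method of proof}

For each tile $T$, fix $g_T\in O(3)$ with $T=g_TP$. A \emph{vertex} is a
point that lies in at least three tiles. Unlike in~\cite{liaowang}, a
corner need not be a vertex. Three tiles have at most two common points,
because $K_{3,3}$ is not planar. Hence there are finitely many vertices.
They divide the tile boundaries into \emph{edges}, each common to exactly
two tiles. Let $v$ and $e$ count vertices and edges, so that $v-e+f=2$.

A \emph{sector} is a vertex together with a tile containing it. There are
$2e<6f$ sectors. In the proofs we divide all angles by $2\pi$, unless
radians are specified. A straight angle is then $1/2$, and the sector
angles at each vertex add up to $1$. Put $A=2/f$.

Most corners of a complicated tile cancel against complementary corners,
and at most five survive. This and a Diophantine argument give
Theorem~\ref{thm:angle}. A small angle alone does not force a large
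diameter, since it may belong to a short spike on a thick tile. For
Theorem~\ref{thm:diameter}(1) we therefore take three further steps.
\begin{enumerate}
\item We encode $\partial P$ as a word. A bound on neighbours implies
that the corners at vertices have boundedly many types.
\item Boundedly many types force a vertex with a long fan of consecutive
sectors of angle $O(1/f)$.
\item Near this vertex we find two tiles that differ by a rotation of
angle $O(1/f)$. Such a tile has area $O(D^2/f)$, so $D$ is not small.
\end{enumerate}
The difficulty in the first and third steps is that the boundary may have
periodic stretches, nested inside one another, along which tiles slide.
Zare's bumps form such a stretch.

\subsection{Earlier work and organisation}

Edge-to-edge spherical tilings with all corners in at least three tiles
are the subject of a classification programme for triangles,
quadrilaterals and pentagons; see~\cite{uenoagaoka,cheunglukyan,wangyan}.
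As far as we know, the earlier obstructions to small spherical tiles all
bound the number of sides, directly or through convexity or vertex
degrees. For convex tiles, every angle is at least $2\pi/f$
\cite[Lemma~12]{cheunglukyan}, which complements Theorem~\ref{thm:angle}.

The counting of corners over a closed surface, and the use of limits of
angle equations, follow~\cite{liaowang}. Our rounding of angles is similar
to the dual feasible functions of Fekete and
Schepers~\cite{feketeschepers}. Lemma~\ref{lem:arith} is of the kind
studied by Lawrence~\cite{lawrence} and Borisov~\cite{borisov} for
subgroups of tori. Boundary words were used for translational tilings by
Beauquier and Nivat~\cite{beauquiernivat}, and Lemma~\ref{lem:special} is
a finite analogue of Cassaigne's bound on special
factors~\cite{cassaigne}. We prove both lemmas below. We quote only the
periodicity theorem of Fine and Wilf~\cite{finewilf} and Hopf's chord
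theorem~\cite{hopf}.

Section~\ref{sec:angles} proves Theorem~\ref{thm:angle} and produces long
fans. Section~\ref{sec:words} proves the finiteness theorem for boundary
words, and Section~\ref{sec:diameter} deduces Theorem~\ref{thm:diameter}.
Section~\ref{sec:remaining} contains examples.

\section{Corner counts and small angles}\label{sec:angles}

\subsection{Net angles}

List the corner angles of $P$ with multiplicity, and delete pairs
$x,1-x$ for as long as possible. The remaining entries $y_1,\ldots,y_r$
are the \emph{net angles}. Call $h:[0,1]\to\RR$ \emph{odd} if
$h(1-x)=-h(x)$. Write $x_s$ for the angle of a sector $s$.

\begin{lemma}[Corner balance]\label{lem:balance}
For every odd function $h$,
\begin{equation}\label{eq:balance}
 \sum_{\text{sectors }s}h(x_s)=f\sum_{i=1}^r h(y_i).
\end{equation}
Each net angle is the angle of a sector, $1\le r\le5$, and
\begin{equation}\label{eq:sum}
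 y_1+\cdots+y_r=\frac r2-1+A.
\end{equation}
\end{lemma}
\begin{proof}
The right side of \eqref{eq:balance} is the sum of $h$ over all corners of
all tiles. Corners in the interior of an edge occur in complementary
pairs and cancel. Sectors that are not corners contribute $h(1/2)=0$.
This proves \eqref{eq:balance}.

Take $h=1$ at $y_i$, $h=-1$ at $1-y_i$ and $h=0$ elsewhere. The right
side is positive, so $y_i$ is a sector angle. Taking instead $h=1$ at all
net angles and $h=-1$ at their complements gives $fr\le2e<6f$. For
$h(x)=x-1/2$, the left side is $v-e=2-f$, which gives \eqref{eq:sum}.
Since $f\ge3$, that equation excludes $r=0$.
\end{proof}

\subsection{The angle bound}

Write $\sigma(z)$ for the sum of the coordinates of $z\in\RR^r$.

\begin{lemma}\label{lem:arith}
For each $r\ge1$ there is a constant $C_r$ with the following property.
Let $y\in(0,1]^r$ and $A>0$ satisfy $\sigma(y)-A\in\frac12\ZZ$ and
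$\min_i y_i\ge C_rA$. Then $L=\ZZ y+\ZZ^r$ contains a vector $z$ with
positive coordinates and $\sigma(z)<\sigma(y)$.
\end{lemma}
\begin{proof}
Assume $y_1\ge\cdots\ge y_r$, and put
\[
 \gamma_0=\frac1{4r},\qquad N_i=\lceil2/\gamma_i\rceil^r,\qquad
 \gamma_{i+1}=\frac{\gamma_0}{3N_i},\qquad C_r=\frac{2r}{\gamma_{r+1}}.
\]
Note that $\gamma_{i+1}\le\gamma_i/2$. By the pigeonhole principle, every
vector in $\RR^r$ has a multiple by some $s\in\{1,\ldots,N_i\}$ whose
coordinates are within $\gamma_i/2$ of integers. We also use the following
observation. Suppose that $K$ is even, $0<KA\le1/4$, and
$\delta\in Ky+\ZZ^r$ has all $|\delta_j|\le\gamma_0$. Then
$\sigma(\delta)=KA$, because these numbers are congruent modulo $1$ and
have modulus at most $1/4$.

Starting with $z^{(0)}=y$, we construct $z^{(i)}\in L$ for $i\le r$ with
\[
 z^{(i)}_j\ge\gamma_i\quad(j\le i),\qquad
 z^{(i)}_j\ge y_j\quad(j>i),\qquad
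 \sigma(z^{(i)})\le\sigma(y)+i/C_r.
\]
If $y_{i+1}\ge\gamma_{i+1}$, take $z^{(i+1)}=z^{(i)}$. Otherwise choose an
even $K_1$ with $\gamma_{i+1}\le K_1y_{i+1}<3\gamma_{i+1}$. Choose
$K=sK_1$, with $1\le s\le N_i$, so that all coordinates of $Ky$ are within
$\gamma_i/2$ of integers. For $j\le i$, let $\delta_j\equiv Ky_j\pmod1$
have modulus at most $\gamma_i/2$. For $j>i$, let $\delta_j=Ky_j$. These
last coordinates lie in $(0,\gamma_0]$, and $\delta_{i+1}\ge\gamma_{i+1}$.
Moreover, $KA\le Ky_{i+1}/C_r\le1/C_r$. By the observation,
$z^{(i+1)}=z^{(i)}+\delta$ has the required properties.

Finally, $A\le1/C_r\le\gamma_{r+1}$, so there is an even $K_1$ with
$\gamma_{r+1}\le K_1A<3\gamma_{r+1}$. Choose $K=sK_1$ with
$1\le s\le N_r$, and $\delta\in Ky+\ZZ^r$, so that all
$|\delta_j|\le\gamma_r/2$. Then $\sigma(\delta)=KA\ge\gamma_{r+1}>r/C_r$,
and $z=z^{(r)}-\delta$ is the desired vector.
\end{proof}

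\begin{proof}[Proof of Theorem~\ref{thm:angle}]
We show that some net angle is less than $C_rA$. Otherwise
\eqref{eq:sum} and Lemma~\ref{lem:arith} give an integer $K$ and a
positive vector $z\in Ky+\ZZ^r$ with $\sigma(z)<\sigma(y)$. Let $\phi(x)$
be the fractional part of $Kx$ if $Kx\notin\ZZ$, and let $\phi(x)=1/2$
otherwise. Then $\phi(x)-x$ is odd, and $\phi(y_i)\le z_i$.

At any vertex, the fractional parts of the numbers $Kx_s$ add up to an
integer. If this integer is positive, then $\sum\phi(x_s)\ge1$. If it is
zero, then $\sum\phi(x_s)\ge3/2$. In both cases
$\sum(\phi(x_s)-x_s)\ge0$ at the vertex. Now \eqref{eq:balance} gives
$\sigma(z)\ge\sum_i\phi(y_i)\ge\sigma(y)$, a contradiction. Since
$r\le5$, the theorem follows.
\end{proof}

\subsection{Long fans}

From now on we consider a sequence of monohedral tilings, and usually
suppress its index $j$. A set is \emph{bounded} if its cardinality is
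bounded independently of $j$. The symbols $O$ and $o$ also refer to $j$.

\begin{proposition}\label{prop:fan}
Suppose that $f\to\infty$ and the set of sector angles is bounded. Then,
along a subsequence, there are a constant $C_0$ and integers
$m_j\to\infty$ such that the $j$th tiling has a vertex with $m_j$
consecutive sectors, each of angle at most $C_0/f$.
\end{proposition}
\begin{proof}
Let $x_1,\ldots,x_p$ be the distinct sector angles and their complements.
We may assume that $p$ is constant, and that the indices of the net
angles and of complementary pairs are constant. Let $E$ be the rational
span of the sequences $1,x_1,\ldots,x_p$, modulo sequences that are
eventually zero. Pass to a diagonal subsequence on which each rational
combination is eventually zero or eventually nonzero, and each ratio of
two nonzero combinations converges in $[-\infty,\infty]$. By
\eqref{eq:sum}, $A\in E$.

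For each fixed $\Delta$, there are finitely many equations
$\sum m_ix_i=1$ with nonnegative integers $m_i$ and $\sum m_i\le\Delta$.
Each is eventually true or eventually false. We can therefore choose
$\Delta_j\to\infty$ so that the angle equation at every vertex of degree
at most $\Delta_j$ in the $j$th tiling holds in $E$. Call the other
vertices \emph{large}. There are $o(f)$ of them. Along a subsequence, the
number of sectors of angle $x_i$ at large vertices is $(\nu_i+o(1))f$ for
some $\nu_i\ge0$. If $x_i\not\to0$, each vertex has $O(1)$ sectors of
angle $x_i$, so $\nu_i=0$.

Let $\beta\in E$ be positive with $\beta\to0$. The elements of $E$ that
are $O(\beta)$ form a subspace not containing $1$. Extend
$\xi\mapsto\lim\xi/\beta$ from this subspace to a $\QQ$-linear map
$u_\beta:E\to\RR$ with $u_\beta(1)=0$. Apply \eqref{eq:balance} to the odd
function that equals $u_\beta(x_i)$ at $x_i$ and vanishes elsewhere. Every
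vertex that is not large contributes $u_\beta(1)=0$. Using \eqref{eq:sum},
dividing by $f$ and taking the limit, we obtain
\begin{equation}\label{eq:flux}
 \sum_i\nu_i\,u_\beta(x_i)=u_\beta(A).
\end{equation}

The choice $\beta=A$ shows that some $\nu_i$ is positive. Suppose that
$x_i/A\to\infty$ for some $i$ with $\nu_i>0$, and let $\beta$ be such an
$x_i$ of largest order. Then the left side of \eqref{eq:flux} is positive
and the right side is zero. Hence $x_i=O(A)$ whenever $\nu_i>0$.

Call a sector \emph{small} if its angle is an $x_i$ with $\nu_i>0$. The
large vertices carry at least $cf$ small sectors, for some $c>0$, and
$o(f)$ other sectors. Their small sectors thus form $o(f)$ maximal
strings of consecutive sectors. The longest string has length tending to
infinity.
\end{proof}

\section{A finiteness theorem for boundary words}\label{sec:words}

\subsection{Readings, cuts and spans}

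A \emph{reading} of a tile $T$ is a choice of direction along $\partial T$
and a choice of inward or outward normal. Following the boundary, we meet
corners and sides alternately. We index these \emph{positions} by $\ZZ$,
with period $n$ equal to twice the number of corners. The \emph{letter} of
a side is its congruence class as a directed arc with a normal. The letter
of a corner is the corresponding class of the germ of $\partial T$ there.
Each reading thus gives a periodic word $w$. The four readings of $P$ give
the four \emph{root words}, and $g_T$ identifies each reading of $T$ with
one of them.

A position $z$ has a \emph{frame} $F(z)\in O(3)$. Its columns are the
point, the unit tangent and the unit normal, taken at the start of a side
or on arrival at a corner. The letter $w(z)$ determines
$F(z)^{-1}F(z+1)$. Two positions with equal letters and equal frames are
the same arc or the same germ.

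A corner is \emph{matched} if it is interior to an edge. A side is matched
if it has a matched corner as an endpoint and is also a side of the other
tile at that corner. All other positions are \emph{cuts}. In particular,
every corner at a vertex is a cut. An interval $[s,t]$ between consecutive
cuts is a \emph{span}, of length $t-s$.

\begin{lemma}\label{lem:spans}
Every span $[s,t]$ of length at least two has a \emph{partner} span
$[s',t']$ of the same length, in a reading $w'$ of a neighbouring tile,
such that
\begin{equation}\label{eq:partner}
\begin{gathered}
 w(s+i)=w'(s'+i)\quad(0<i<t-s),\qquad F(s+1)=F(s'+1),\\
 w(s)\ne w'(s'),\qquad w(t)\ne w'(t').
\end{gathered}
\end{equation}
If $T$ has at most $k$ neighbours, then its readings have between $1$ and
$6k$ cuts per period.
\end{lemma}
\begin{proof}
An interior point of a boundary arc common to two tiles is not a vertex,
since these tiles cover a neighbourhood of it. Consider an edge with at
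least one interior corner. Read its two tiles with the same direction and
normal along the edge. The interior corners, and the sides between them,
have equal letters and frames in the two readings.

Now compare the two sides that follow the last interior corner. If their
letters differ, both are cuts. If their letters agree, the sides coincide
and are matched. Their far endpoint is then the end of the edge. It is a
corner of both tiles and a vertex, so the two germs there are different
cuts with the same frame. Hence their letters differ. The same argument
applies at the other end. Every matched position belongs to such a block,
which proves \eqref{eq:partner}.

List the neighbours of $T$ in the order of its edges. Consecutive entries
differ, and planarity excludes a subsequence $T',T'',T',T''$ with
$T'\ne T''$. A list with these properties on $k$ symbols has fewer than
$2k$ entries, by induction on $k$. So $T$ has fewer than $2k$ vertices.
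Every cut is a corner at a vertex or a side containing a vertex, and each
vertex accounts for at least one and at most three cuts.
\end{proof}

For the rest of this section, assume that every tile has at most $k$
neighbours, and put
\[
 \kappa=6k,\qquad M=4\kappa+4.
\]
We use the theorem of Fine and Wilf~\cite{finewilf}: a word with periods
$p$ and $q$ and with at least $p+q$ letters has period $\gcd(p,q)$.

\subsection{Periodic models}

Cuts can occur at unboundedly many places along a periodic stretch. We
therefore record their location only modulo the period.

The root words are \emph{models}, with $p(U)=n$. A \emph{child} of a model
$U$ is a periodic word $U'$ on $\ZZ$, of least period $p(U')\le p(U)$,
together with a maximal interval $R\subset\ZZ$ on which $U$ and $U'$
agree. Children are again models.

We define when a position $z$ of a reading \emph{sits at} $(U,t)$, where
$t\in\ZZ$. For a root $U$, the reading must be a copy of $U$, with
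$z\equiv t\pmod n$. For a child $(U',R)$ of $U$, the position sits at
$(U',t)$ if it sits at $(U,t_0)$ for some $t_0\equiv t\pmod{p(U')}$ with
\[
 [t_0-Mp(U'),\,t_0+Mp(U')]\subset R.
\]
By induction, if $z$ sits at $(U,t)$, then
\begin{equation}\label{eq:margin}
 w(z+i)=U(t+i)\qquad\text{for }|i|\le Mp(U).
\end{equation}
An interval $[z,z+m]$ sits at $(U,[t,t+m])$ if $z+i$ sits at $(U,t+i)$ for
$0\le i\le m$.

Write $\overline X$ for the convex hull of $X\subset\ZZ$. A \emph{grid} of
\emph{step} $q>0$ in $U$ is a finite or infinite arithmetic progression
$X$, with at least two terms and difference $q\le p(U)$, such that $U$ has
period $q$ on the $Mq$-neighbourhood of $\overline X$. A single point is a
grid of step $0$. A grid of positive step determines a child $U'$, by
periodic extension. The period $p(U')$ divides $q$, and a position sitting
at $(U,t)$ with $t\in\overline X$ also sits at $(U',t)$.

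A \emph{family} $(U,X,Y)$ consists of a model and two grids in it, such
that the \emph{size}
\[
 \lambda=\min Y-\max X
\]
is positive and at least as large as both steps. An interval of a reading
\emph{belongs} to this family if it sits at $(U,[x,y])$ for some $x\in X$
and $y\in Y$.

\subsection{Three lemmas on words}

\begin{lemma}[Special factors]\label{lem:special}
Let a collection of words have total length $O(\ell+1)$. Then the set of
words $J$ of length $\ell$ that occur in the collection followed by two
different letters is bounded.
\end{lemma}
\begin{proof}
Concatenate the words into one word $V$. We may assume $\ell\ge10$. A
\emph{stop} is a pair $(t,t')$ with $V[t-\ell,t)=V[t'-\ell,t')$ and
$V(t)\ne V(t')$. Put $b=\lfloor\ell/10\rfloor$. Boundedly many boxes
$[\tau,\tau+b]\times[\tau',\tau'+b]$ cover all stops. We show that each
box gives at most three words $V[t-\ell,t)$.

Two stops in the box with the same offset $d=t'-t$ coincide, since
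otherwise the later agreement would cover the earlier mismatch. Suppose
that two offsets occur, and let $q\le2b$ be their positive difference.
Comparing the two agreements shows that $V$ has period $q$ on
$[\tau-9b,\tau)$ and on $[\tau'-9b,\tau')$. Call $s$ a \emph{break} if
$V(s)\ne V(s-q)$. Let $c$ and $c'$ be the first breaks at or after $\tau$
and $\tau'$, if they exist.

For any stop in the box, translation by $d$ maps the breaks in $[t-7b,t)$
onto those in $[t'-7b,t')$. If there are such breaks, the first ones are
$c$ and $c'$, so $d=c'-c$. If there are none, note that
$V(t-q)=V(t'-q)$ and $V(t)\ne V(t')$. One of $t,t'$ is then a break, so
$t=c$ or $t'=c'$. Each of these three alternatives determines the word.
\end{proof}

\begin{lemma}[Occurrences]\label{lem:occurrences}
Let $J$ be a word of length $\ell$, let $U$ be a model, and let $I$ be an
interval of length $O(\ell+1)$. The set of $t\in I$ with $U[t-\ell,t)=J$
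is covered by boundedly many grids in $I$, each of step at most $\ell$.
\end{lemma}
\begin{proof}
By subdividing $I$, assume that its length is at most $\ell/2$. Suppose
that it contains at least two such points, and let $t_1,t_2$ be the first
and last. Let $q$ be the least period of $J$; then $q\le p(U)$. The
distance between any two of the points is a period of $J$, and hence a
multiple of $q$ by Fine--Wilf. So all the points lie in
$\{t_1,t_1+q,\ldots,t_2\}$, and $U$ has period $q$ on $[t_1-\ell,t_2)$.
Take the first and last $M+1$ terms as single points. The remaining terms,
if any, form a grid.
\end{proof}

\begin{lemma}[Intervals between grids]\label{lem:families}
Let $X,Y$ be grids in $U$. Let $q$ be the larger step and $d$ the distance
between $\overline X$ and $\overline Y$. The intervals sitting at
$(U,[x,y])$, with $x\in X$, $y\in Y$ and $x<y$, belong to at most nine
families of size at most $\max(2q,d)$. The models of these families are
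$U$ or a child of $U$.
\end{lemma}
\begin{proof}
The case $q=0$ is immediate. Suppose that $\overline X\cap\overline Y$ has
length at least $2q>0$. By Fine--Wilf, the two grids determine the same
child $U'$, and its period $g$ divides both steps. All our intervals sit
in $U'$. Translate them by multiples of $g$ so that they start at a common
point $x_0$. They then end in $\{y_0,y_0+g,\ldots\}$, where
$x_0<y_0\le x_0+g$. Separating $y_0$ from the later terms gives two
families.

Otherwise, assume by symmetry that $X$ has step $q$. The points of $X$
more than $q$ to the left of $\overline Y$, if any, form one family with
$Y$. Points to the right of $\overline Y$ give no intervals. At most four
points $x\in X$ remain, all within $q$ of $\overline Y$. For each of them,
separate the first point of $Y$ after $x$ from the later ones. This gives
at most two families for each $x$.
\end{proof}

Lemmas~\ref{lem:special} and~\ref{lem:occurrences} also hold with left
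and right interchanged.

\subsection{Boundedly many types of cuts}

\begin{proposition}\label{prop:finite}
Suppose that every tile has at most $k$ neighbours. Along a subsequence,
there are a bounded set of models, closed under taking parents, and a
bounded set $\mathcal S$ of pairs $(U,t)$ such that every cut sits at a
pair in $\mathcal S$. In particular, the set of letters at cuts and the
set of sector angles are bounded.
\end{proposition}
\begin{proof}
We remove the spans of all readings in stages, regarding spans modulo
translation by $n$. The spans not yet removed are grouped into
\emph{gaps}, which are intervals between cuts. At each stage we have an
integer $\ell\ge0$, and the following conditions hold.
\begin{enumerate}
\item[(a)] Each gap is assigned to one of boundedly many families, and
belongs to it. Each family has size $O(\ell+1)$. It also has a
\emph{budget}, at most $\kappa$, which bounds the number of spans in each
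of its gaps.
\item[(b)] Every removed span has at least $\ell$ interior letters. The
words formed by the first $\ell$, or the last $\ell$, interior letters of
removed spans form a bounded set.
\item[(c)] The ends of the removed spans sit at points of boundedly many
grids, in boundedly many models.
\end{enumerate}

\smallskip\noindent\emph{The initial stage.}
Put $\ell=\lceil n/\kappa\rceil-1$. In each reading choose a span of
length at least $\ell+1$, and let $t$ be its right end. Let $J$ consist of
its last $\ell$ interior letters. If $\ell\ge1$, then by
\eqref{eq:partner} the word $J$ occurs in the root words followed by two
different letters. Lemma~\ref{lem:special}, applied to two periods of each
root word, shows that $J$ lies in a bounded set. This is also true when
$\ell=0$. By Lemma~\ref{lem:occurrences}, we may take $t$ in one of
boundedly many grids $X\subset[0,n)$. Take $[t,t+n]$ as the only gap of
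the reading. Lemma~\ref{lem:families}, applied to $X$ and $X+n$, gives (a)
with all budgets equal to $\kappa$. No span has been removed yet.

\smallskip\noindent\emph{Choosing spans.}
Choose a family $(U,X,Y)$ of largest size $\lambda$, and put
$\xi=\max X$ and $\eta=\min Y$. Replace $\ell$ by
$\min(\ell,\lceil\lambda/\kappa\rceil-1)$. Conditions (a)--(c) persist,
and $\ell+1\le\lambda=O(\ell+1)$.

Each gap $[x,y]$ of the chosen family contains $[\xi,\eta]$, in the
coordinates of $U$. It therefore has a span $[s,t]$ that meets
$[\xi,\eta]$ in an interval of length at least $\lambda/\kappa$. Choose
one such span in each of these gaps. It has at least $\ell$ interior
letters. Let $J$ consist of the last $\ell$ of them. We claim that these
words $J$ form a bounded set.

We may assume $\ell\ge1$, so that each chosen span has a partner. If the
partner has been removed, then $J$ lies in a bounded set by (b).
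Otherwise \eqref{eq:partner} shows that $J$ occurs in the current gaps
followed by two different letters. Consider any current family
$(U',X',Y')$. Its size and steps are at most $\lambda$. Translating by
these steps shows that every factor of length $\ell+1$ of one of its gaps
occurs in
\[
 U'[\max X'-2\lambda,\ \min Y'+2\lambda].
\]
These words have total length $O(\ell+1)$, so Lemma~\ref{lem:special}
proves the claim. The same argument treats the first $\ell$ interior
letters.

\smallskip\noindent\emph{The new gaps.}
Remove the chosen spans. This preserves (b), and replaces $[x,y]$ by
whichever of $[x,s]$ and $[t,y]$ have positive length. We treat $t$ and
$[t,y]$; the other end is symmetric. Note that $t>\xi$.

If $t\le\eta+\lambda$, then Lemma~\ref{lem:occurrences}, applied to each
of the words $J$, places $t$ in one of boundedly many grids in
$[\xi,\eta+\lambda]$. Apply Lemma~\ref{lem:families} to each of these
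grids and $Y$.

If $t>\eta+\lambda$, then $[t-\ell,y]\subset\overline Y$. Pass to the
child $U'$ determined by $Y$, and put $q=p(U')\le\lambda$. Translate by a
multiple of $q$ so that $0\le t<q$. Lemma~\ref{lem:occurrences} again
places $t$ in one of boundedly many grids, while $y$ lies in the grid
$\eta+q\ZZ$. Apply Lemma~\ref{lem:families} in $U'$.

In both cases (c) is preserved, and the new gaps belong to boundedly many
families of size $O(\lambda)$. These families replace $(U,X,Y)$, and
receive a budget smaller by one. Discard families with no gaps.

\smallskip\noindent\emph{Termination.}
At each stage, pass to a subsequence on which the number of families with
each budget is independent of $j$, as is the budget of the chosen family.
The vector of these numbers, listed from budget $\kappa$ down to budget
$1$, decreases lexicographically at every step. The process therefore
stops after finitely many steps, whose number does not depend on $j$.

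Every cut is now an end of a removed span, so (c) applies to all cuts. If
a grid has positive step, all its points are congruent modulo the period
of the child it determines. Each grid thus contributes one pair to
$\mathcal S$. By \eqref{eq:margin}, this pair determines the letter of the
cut. Finally, a sector is either straight or a cut corner, and the letter
of a corner determines its angle up to $x\mapsto1-x$.
\end{proof}

\section{Diameter bounds on the sphere}\label{sec:diameter}

\subsection{Locating a tile from a cut}

A cut in a periodic stretch does not determine where its own tile lies.
We show that it determines the location of some nearby tile, up to
boundedly many possibilities.

Say that a set $Z$ of positions is \emph{anchored} if there are a bounded
set $H\subset O(3)$ and a constant $N$ with the following property. For
each $z\in Z$, there is a tile $Q$, at most $N$ steps through neighbours
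from the tile of $z$, such that $F(z)\in g_QH$.

\begin{proposition}\label{prop:anchor}
Along the subsequence of Proposition~\ref{prop:finite}, the set of all
cuts is anchored.
\end{proposition}
\begin{proof}
We prove, for each of the boundedly many models $U$, that the cuts sitting
at $(U,t)$ are anchored with bounds independent of $t$. We use induction
in order of decreasing period. For a root, $Q$ is the tile of the cut
itself and $H$ has one element.

Let $U$ be another model, so that $q=p(U)$ is its least period. Any $q$
consecutive letters of $U$ determine their location modulo $q$. By
\eqref{eq:margin}, two indices of a root word at which a position can sit
at $(U,t)$ are at least $q$ apart. If $n\le Mq$, there are at most $M$
such indices modulo $n$ in each root word, and we may again use the tile
of the cut itself.

Assume $n>Mq$, and let the cut $z$ sit at $(U,t)$. One period of its
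reading contains at most $\kappa$ spans, so one of them has length at
least $4q$. Let $s\ge z$ be the left end of the first such span. Then
$s-z<4\kappa q$. Let $s'$ be the left end of its partner, in the reading
$w'$. By \eqref{eq:partner} and \eqref{eq:margin},
\begin{equation}\label{eq:run}
 w'(s'+i)=U(t+s-z+i)\quad(0<i<4q),\qquad w'(s')\ne w'(s'+q).
\end{equation}

The cut $s'$ sits at a pair $(U_m,t_m)\in\mathcal S$. It therefore sits at
pairs $(U_0,t_0),\ldots,(U_m,t_m)$, where $U_0$ is a root, $U_{i+1}$ is a
child of $U_i$, and $t_i$ lies in the interval defining this child. Let
$i$ be the largest index with $p(U_i)>q$. It exists because $n>q$. We
claim that $(U_i,t_i)$ lies in a bounded set.

This is clear if $i=m$. Otherwise let $R\ni t_i$ be the interval defining
$U_{i+1}$, and put $q'=p(U_{i+1})\le q$. By \eqref{eq:margin} and
\eqref{eq:run}, the word $U_i$ has period $q$ on $(t_i,t_i+4q)$, while
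$U_i(t_i)\ne U_i(t_i+q)$. Suppose that $[t_i,t_i+2q]\subset R$. Then a
factor of $U$ of length $2q$ has periods $q$ and $q'$. By Fine--Wilf and
the minimality of $q$, we get $q'=q$. This contradicts
$U_i(t_i)\ne U_i(t_i+q)$. Hence $t_i\le\max R<t_i+2q$. It follows that
$t_i$ is the largest integer $c\le\max R$ with $U_i(c)\ne U_i(c+q)$. So
$t_i$ is determined by $U_{i+1}$ and $q$, which proves the claim.

By induction, the cuts $s'$ that arise in this way are anchored. The pair
$(U_i,t_i)$ determines the letters of $w'$ from $s'$ to $s'+q$. By
\eqref{eq:run}, it determines $s-z$ modulo $q$, leaving at most $4\kappa$
values of $s-z$. Each value determines the letters from $z$ to $s$. Since
$F(s+1)=F(s'+1)$, the matrices $F(s')^{-1}F(z)$ form a bounded set. The
tiles of $z$ and $s'$ are neighbours, so the cuts $z$ are anchored.
\end{proof}

\subsection{A tile and a small rotation}

\begin{lemma}\label{lem:rotation}
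Let a tile $Q$ lie within distance $d<\pi$ of a point $o$. Let $\rho$ be a
rotation about $o$ through $\theta>0$ radians. If $Q$ and $\rho Q$ have
disjoint interiors, then $\Area Q\le\theta d^2/2$.
\end{lemma}
\begin{proof}
The interior of $Q$ is simply connected and omits the fixed points $\pm o$.
A continuous choice of polar angle about $o$ identifies it with a
connected open set $\Omega\subset\RR\times(0,d]$. No two points of $\Omega$
differ by $(\theta,0)$.

Hopf's theorem~\cite{hopf} states that the positive numbers which are not
lengths of horizontal chords of a plane continuum are closed under
addition. Applied to arcs in $\Omega$, it shows that no two points of
$\Omega$ differ by $(m\theta,0)$ for a positive integer $m$. Every
horizontal section of $\Omega$ therefore has measure at most $\theta$.
Hence $\Area Q\le\theta\int_0^d\sin t\,dt\le\theta d^2/2$.
\end{proof}

\subsection{Completion of the proofs}

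\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Suppose that a sequence of tilings satisfies one of the two conditions for
a fixed $k$, and that $D\to0$. Then $f\to\infty$. Call a corner at a
vertex \emph{sharp} if its angle is less than $1/k$ radians. Along a
subsequence, the sector angles form a bounded set, the sharp corners are
anchored, and their letters form a bounded set. Under condition (1), this
follows from Propositions~\ref{prop:finite} and~\ref{prop:anchor}. Under
condition (2) it is immediate, since $P$ has at most $k$ corners of angle
less than $1/k$. Let $H$ and $N$ be the anchoring data.

Fix a constant $m$ greater than the number of pairs consisting of an
element of $H$ and a letter of a sharp corner. By
Proposition~\ref{prop:fan}, there is eventually a vertex $o$ with $m$
consecutive sectors of angle at most $C_0/f$. These are sharp corners for
large $f$. Read their tiles anticlockwise with the inward normal. Any two
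of the $m$ frames then differ by a rotation about $o$ through at most
$2\pi mC_0/f$ radians.

By the choice of $m$, two of the corners, $z$ and $z'$, have the same
letter and satisfy
\[
 F(z)=g_Qh,\qquad F(z')=g_{Q'}h
\]
for the same $h\in H$. Here $Q$ and $Q'$ lie within distance $(N+1)D$ of
$o$. Write $F(z')=\rho F(z)$. The rotation $\rho$ is not the identity,
since otherwise the tiles of $z$ and $z'$ would coincide near $o$. Thus
$g_{Q'}=\rho g_Q\ne g_Q$, so $Q'=\rho Q$ is a tile different from $Q$.
Lemma~\ref{lem:rotation} gives
\[
 \frac{4\pi}f=\Area Q\le\frac{\pi mC_0}{f}\,(N+1)^2D^2.
\]
This contradicts $D\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Suppose that every tile meets at most $k$ others and $f\to\infty$.
Propositions~\ref{prop:finite} and~\ref{prop:fan} give vertices of
unbounded degree, which is impossible. If $D^2\le\Lambda a$, the tiles
meeting a given tile lie in a ball of radius $2D$. This ball has area at
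most $4\pi D^2\le4\pi\Lambda a$, so the first assertion applies.
\end{proof}

\section{Examples and the remaining case}\label{sec:remaining}

Take a polygonal arc from pole to pole that meets each parallel once. Its
rotations through multiples of $2\pi/f$ cut the sphere into $f$ congruent
polygons, each with two neighbours. Thus condition (1) of
Theorem~\ref{thm:diameter} permits any number of sides and arbitrarily
small area. When the arc is a meridian, both angles equal $2\pi/f$. The
order $1/f$ in Theorem~\ref{thm:angle} is therefore sharp.

Theorem~\ref{thm:diameter} fails in the hyperbolic plane under either
condition. The tile $T_q$ of~\cite[Section~7]{liaowang} has diameter less
than $3/q$. Its angles take at most four values, all greater than $1$
radian. Its copies lie in rows, and the widths of tiles in adjacent rows
have ratio $(q+1)/q\le3/2$. Each tile thus has two neighbours in its own
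row, at most two in the row above and at most three in the row below.

Finally, suppose that the sphere has monohedral tilings by polygons with
$D\to0$. By our results, the smallest angle of the prototile must be
$O(a)$, the ratio $D^2/a$ must tend to infinity, and the largest number of
neighbours of a tile must tend to infinity. Our argument does not exclude
this, because the sector angles might then take unboundedly many values.
For example, the angle equations allow two corners of normalised angle
$2^ix$ to meet a reflex corner of angle $1-2^{i+1}x$, for
$i=0,1,2,\ldots$. Small angles could then be collected in stages without
forming a long fan. We do not know whether a single tile can realise such
a scheme.

\begin{thebibliography}{99}

\bibitem{beauquiernivat}
D. Beauquier and M. Nivat, On translating one polyomino to tile the plane,
\emph{Discrete Comput. Geom.} 6 (1991), 575--592.

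\bibitem{borisov}
A. Borisov, Minimal discrepancies of toric singularities,
\emph{Manuscripta Math.} 92 (1997), 33--45.

\bibitem{cassaigne}
J. Cassaigne, Special factors of sequences with linear subword complexity,
in \emph{Developments in Language Theory II}, World Scientific, 1996,
25--34.

\bibitem{cheunglukyan}
H. M. Cheung, H. P. Luk and M. Yan, Tilings of the sphere by congruent
quadrilaterals or triangles, arXiv:2204.02736.

\bibitem{feketeschepers}
S. P. Fekete and J. Schepers, New classes of fast lower bounds for bin
packing problems, \emph{Math. Program.} 91 (2001), 11--31.

\bibitem{finewilf}
N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions,
\emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem{hopf}
H. Hopf, \"Uber die Sehnen ebener Kontinuen und die Schleifen
geschlossener Wege, \emph{Comment. Math. Helv.} 9 (1937), 303--319.

\bibitem{lawrence}
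J. Lawrence, Finite unions of closed subgroups of the $n$-dimensional
torus, in \emph{Applied Geometry and Discrete Mathematics}, Amer. Math.
Soc., 1991, 433--441.

\bibitem{liaowang}
Y. Liao and E. Wang, Area and diameter gaps for hyperbolic monotiles,
arXiv:2610.05438.

\bibitem{scottish}
R. D. Mauldin (ed.), \emph{The Scottish Book}, 2nd ed., Birkh\"auser,
2015, Problem~60.

\bibitem{tao}
T. Tao, answer to a MathOverflow question on partitioning the sphere into
small congruent cells, as cited in~\cite{liaowang}.

\bibitem{uenoagaoka}
Y. Ueno and Y. Agaoka, Classification of tilings of the 2-dimensional
sphere by congruent triangles, \emph{Hiroshima Math. J.} 32 (2002),
463--540.

\bibitem{wangyan}
E. Wang and M. Yan, Tilings of the sphere by congruent pentagons I: edge
combinations $a^2b^2c$ and $a^3bc$, arXiv:1804.03770.

\end{thebibliography}
\end{document}
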